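# A short proof of the Dai–Yang theorem on semilinear waves with singular light-cone data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Yang solved the equation $\Box\phi=C_0\phi^3+C_1^\mu\phi\,\partial_\mu\phi$ near a light cone in $\mathbb R^{1+3}$, for characteristic data that may blow up like $v^{\delta-1}$ at the vertex. We prove their theorem from one weighted linear estimate and one product estimate, by a single application of the contraction principle. We also prove uniqueness in a larger class, which involves no bounds on derivatives.

## 1. Introduction

On $\mathbb R^{1+3}$ put $r=|x|$, $\omega=x/r$, $u=(t-r)/2$, $v=(t+r)/2$ and $\Box=-\partial_t^2+\Delta$. Let $\Omega$ range over the rotations $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. Let $Z$ range over the rotations, the boosts $L_i=t\partial_i+x_i\partial_t$, and the scaling field $S=t\partial_t+r\partial_r=u\partial_u+v\partial_v$. For fixed constants $C_0,C_1^\mu$ we study

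$$\Box\phi=F(\phi):=C_0\phi^3+C_1^\mu\phi\,\partial_\mu\phi\quad\text{in } D=\{0<u<\varepsilon,\ v<1\},\qquad \phi|_{u=0}=\varphi_0(v,\omega).\tag{1}$$

A *solution* is a continuous function on $\overline D\setminus\{0\}$ that equals $\varphi_0$ on the cone and satisfies the equation in $D$ in the sense of distributions, with $\phi\,\partial_\mu\phi=\frac12\partial_\mu(\phi^2)$.

**Theorem.** *Let $0<\delta<1$ and suppose that*

$$\sum_{n_1\le2,\ n_1+n_2\le5}\int_0^1\!\int_{\mathbb S^2}v^{1-2\delta}\,|(v\partial_v)^{n_1}\Omega^{n_2}\varphi_0|^2\,d\omega\,dv\le M_0^2 .\tag{2}$$

*There are $\varepsilon,M_0'>0$, depending only on $M_0$, $\delta$ and the fixed constants in $F$, with the following properties.*

*(a) Problem (1) has a solution $\phi\in H^2_{\rm loc}(D)$ with $|\phi|\le M_0'v^{\delta-1}$. For $V\le1$ and $0\le U\le\min(\varepsilon,V)$, the functions $\psi_{kl}=rZ^k\Omega^l\phi$ satisfy*

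$$\begin{aligned}\sum_{k\le1,\,l\le2}\Big(&\sup_{u\le U}\int_u^V\!\!\int_{\mathbb S^2} v|\partial_v\psi_{kl}|^2+u|r^{-1}\Omega\psi_{kl}|^2\,d\omega\,dv\\ +&\sup_{v\le V}\int_0^{\min(v,U)}\!\!\int_{\mathbb S^2} u|\partial_u\psi_{kl}|^2+v|r^{-1}\Omega\psi_{kl}|^2\,d\omega\,du\Big)\le M_0'^{\,2}V^{2\delta}.\end{aligned}\tag{3}$$

*(b) It is the only solution with $\sup v^{1-\delta}|\phi|<\infty$. In particular, it is the only solution satisfying (3) with any constant.*

### Previous work

For data that are regular at the vertex, or on two transversal null hypersurfaces, local solvability goes back to Cagnac [2] and Rendall [9]. Part (a) for small $\delta$, with uniqueness in the class (3), is the main theorem of Dai and Yang [3, Theorem 1.1]. I know of no other proof of it. Kadar and Kehrberger [6] treat a different singular characteristic problem, posed outside the backward cone of the singular point.

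The proof in [3] has the following steps.

1. It solves the linear characteristic problem by a representation formula [4].
2. It proves five estimates for that solution, using the multiplier $2v\partial_v+u\partial_u$. One of these is an improved incoming flux bound, which requires an extra commutation and an integration of the equation along outgoing rays.
3. It proves four estimates for the Picard iterates, splitting the nonlinear error into nine integrals.
4. It repeats this analysis to obtain convergence in a weaker norm.

Uniqueness is asserted there without a separate argument.

### What is new

The proof below differs in three ways.

- **We do not solve the linear problem with data $\varphi_0$.** We subtract the explicit function $\chi(u/v)\varphi_0(v,\omega)$. Hypothesis (2) supplies the derivatives needed to treat its d'Alembertian as a source. This removes the representation formula and the improved flux bound.
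- **We use spacetime norms.** The scaling conservation law, multiplied by $(uv)^{-\delta}e^{-\lambda v^\delta}$, controls all first derivatives in one weighted $L^2$ norm. The nonlinearity is then estimated without separating the derivatives into null components. The estimate gains a factor $\lambda^{-1/2}$, so the contraction takes place directly at top order.
- **Uniqueness needs only the pointwise bound.** This strengthens the statement in [3].

The tools are classical. The scaling multiplier is due to Morawetz [8], and the use of the fields $Z$ to Klainerman [7]. Powers of $t^2-r^2=4uv$ were used as weights by Georgiev, Lindblad and Sogge [5]. Exponential weights in contraction arguments go back to Bielecki [1], and the reduction to zero data is in the spirit of [9]. The proof assumes only the Sobolev, Hardy and Gronwall inequalities and the basic properties of the retarded solution of $\Box w=G$.

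## 2. Norms

The constants in $\lesssim$ depend only on $\delta,C_0,C_1^\mu$, except in Section 5. We write $\partial f$ for the Cartesian spacetime gradient and $\Gamma f$ for the list consisting of $f$ and all the $Zf$. With $\Delta_\omega=\sum_{i<j}\Omega_{ij}^2$, set

$$\|f\|=\|(1-\Delta_\omega)f(u,v,\cdot)\|_{L^2(\mathbb S^2)},$$

and let $\langle\cdot,\cdot\rangle$ be the corresponding real inner product. For lists we sum the squares. Thus $\|f\|$ is a function on

$$T=\{(u,v):0\le u\le\varepsilon,\ u\le v\le1\}.$$

It is the $H^2(\mathbb S^2)$ norm, so it is equivalent to $\sum_{l\le2}\|\Omega^lf\|_{L^2(\mathbb S^2)}$, and

$$\sup_\omega|f|\lesssim\|f\|,\qquad\|fg\|\lesssim\|f\|\,\|g\|.\tag{4}$$

The commutators $[Z,\partial]$ and $[Z,\Omega]$ are constant linear combinations of the $\partial$'s and of the $Z$'s respectively, and $[\Box,Z]$ is $0$ or $2\Box$. The identities

$$2v\partial_v=S+\omega^iL_i,\qquad4uv\,\partial_t=tS-x^iL_i,\qquad4uv\,\partial_i=tL_i-x_iS+x^j\Omega_{ij}$$

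give

$$v\|\partial_vf\|+u\|\partial f\|\lesssim\|\Gamma f\|.\tag{5}$$

If $\psi$ vanishes at $v=u$ and $m>0$ is nonincreasing in $v$, then

$$\int_u^V m\,\|\psi/r\|^2\,dv\le4\int_u^V m\,\|\partial_v\psi\|^2\,dv.\tag{6}$$

This follows from Hardy's inequality, since $r=v-u$ and $\sqrt m\,\|\psi\|\le\int_u^v\sqrt m\,\|\partial_v\psi\|$.

**The flux.** Given $f$, put

$$\psi=r\Gamma f,\qquad P=v\|\partial_v\psi\|^2+u\|\Omega\Gamma f\|^2,\qquad Q=u\|\partial_u\psi\|^2+v\|\Omega\Gamma f\|^2,$$

$$\mathcal E(U,V)=\int_U^VP(U,v)\,dv+\int_0^UQ(u,V)\,du,\qquad[f]_\gamma^2=\sup_{(U,V)\in T,\ V>0}V^{-2\gamma}\mathcal E(U,V).$$

Up to a numerical factor in the constant, (3) says that $[\phi]_\delta\le M_0'$.

**The spacetime norms.** There is one large parameter, $\lambda\ge1$. We set $\varepsilon=e^{-\lambda/\delta}<\frac12$, so that

$$\lambda u^\delta\le e^\lambda u^\delta\le1\quad\text{on }T.\tag{7}$$

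Define

$$m=(uv)^{-\delta}e^{-\lambda v^\delta},\qquad d\mu=uv\,m\,du\,dv,\qquad Nf=r\|\partial\Gamma f\|+\|\Gamma f\|,$$

$$\|G\|_Y^2=\int_Tr^2\|\Gamma G\|^2\,d\mu,\qquad\|f\|_X^2=[f]_{\delta/2}^2+\lambda\int_Tv^{\delta-2}(Nf)^2\,d\mu .$$

Let $Y$ be the Hilbert space of $G\in H^1_{\rm loc}(D)$ with $\|G\|_Y<\infty$. Let $X$ be the space of $f\in H^2_{\rm loc}(D)$ that are continuous on $\overline D\setminus\{0\}$ and have $\|f\|_X<\infty$.

Finally, fix a smooth function $\chi$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. For $\eta>0$ put $\theta_\eta=1-\chi(uv/\eta)$. This function is smooth across the axis $r=0$, because $4uv=t^2-r^2$.

## 3. The estimates

### Pointwise bounds and products

**Lemma 1.** *For $\gamma\in\{\delta/2,\delta\}$ and $f\in H^2_{\rm loc}(D)$, almost everywhere on $T$,*

$$r\|\Gamma f\|+v\|f\|\lesssim[f]_\gamma\,v^\gamma .$$

*Proof.* We may assume $[f]_\gamma\le1$. For $u>0$, the flux bound shows that $\psi=r\Gamma f$ has a limit as $v\downarrow u$. The limit is zero for almost every $u$, because $\Gamma f\in H^1_{\rm loc}(D)$ implies $r^{-1}\Gamma f\in L^2_{\rm loc}(D)$.

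By Cauchy–Schwarz, $\int_{\max(u,V/2)}^V\|\partial_v\psi\|\,dv\le V^\gamma$. Summing over dyadic intervals gives $r\|\Gamma f\|\lesssim v^\gamma$. When $v\ge2u$ we have $v\le2r$, so this also bounds $v\|f\|$. When $u\le v\le2u$, the one-dimensional Sobolev inequality, (5) and (6) give

$$\|f\|^2\lesssim\frac1u\int_u^{2u}\big(\|f\|^2+\|v\partial_vf\|^2\big)dv\lesssim\frac1u\int_u^{2u}\|\partial_v\psi\|^2dv\lesssim u^{2\gamma-2}.\qquad\square$$

**Lemma 2.** *For $f,g,h\in X$,*

$$\|f\,\partial g\|_Y\lesssim\lambda^{-1/2}\|f\|_X\|g\|_X,\qquad\|fgh\|_Y\lesssim\lambda^{-1/2}\|f\|_X\|g\|_X\|h\|_X .$$

*Proof.* We may assume that the three $X$ norms are at most $1$. Since $v=r+u$, (5) gives $v\|\partial g\|\lesssim Ng$. The Leibniz rule, (4) and Lemma 1 with $\gamma=\delta/2$ now yield

$$r\|\Gamma(f\partial g)\|\lesssim\|f\|\cdot r\|\partial\Gamma g\|+r\|\Gamma f\|\cdot\|\partial g\|\lesssim v^{\delta/2-1}Ng,$$

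$$r\|\Gamma(fgh)\|\lesssim\big(r\|\Gamma f\|\,\|g\|+\|f\|\,r\|\Gamma g\|\big)\|\Gamma h\|\lesssim v^{\delta-1}Nh\le v^{\delta/2-1}Nh .$$

Take norms in $L^2(d\mu)$. $\square$

### The linear estimate

**Lemma 3.** *There is a linear map $K:Y\to X$ such that $w=KG$ satisfies $\Box w=G$, $w|_{u=0}=0$, and*

$$\|w\|_X+e^{-\lambda/2}[w]_\delta\lesssim\|G\|_Y .\tag{8}$$

*Proof.* First let $G\in C_c^\infty(\{t>r\})$, and let $w$ be the retarded solution. It is smooth and vanishes near $u=0$. Form $\psi,P,Q,\mathcal E$ from $w$. Then

$$\partial_u\partial_v\psi-r^{-2}\Delta_\omega\psi=-r\,\Box\Gamma w,\qquad\|\Box\Gamma w\|\lesssim\|\Gamma G\| .$$

Pair this equation with $2S\psi$. The first term gives $\partial_u(v\|\partial_v\psi\|^2)+\partial_v(u\|\partial_u\psi\|^2)$. Since $Sr=r$, the second gives

$$r^{-2}S\|\Omega\psi\|^2=(S+2)\|\Omega\Gamma w\|^2=\partial_u\big(u\|\Omega\Gamma w\|^2\big)+\partial_v\big(v\|\Omega\Gamma w\|^2\big).$$

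Hence $\partial_uP+\partial_vQ=-2\langle r\Box\Gamma w,S\psi\rangle$. Multiplying by $m$, we obtain

$$\partial_u(mP)+\partial_v(mQ)+\delta\,mB=-2m\langle r\Box\Gamma w,S\psi\rangle,\qquad B:=\frac Pu+(1+\lambda v^\delta)\frac Qv .$$

Since $\|S\psi\|^2\le2(vP+uQ)\le2uvB$, the right side is at most

$$\tfrac\delta2\,mB+\tfrac4\delta\,uv\,m\,r^2\|\Box\Gamma w\|^2.$$

Integrate over $\{0\le u\le U,\ u\le v\le V\}$, where $(U,V)\in T$. On the axis we have $\partial_v\psi=-\partial_u\psi=\Gamma w$, so $P=Q$ and the two boundary terms there cancel. As $m$ decreases in both variables, we get

$$\sup_T\,m\,\mathcal E+\int_TmB\,du\,dv\lesssim\|G\|_Y^2 .\tag{9}$$

By (7), $m^{-1}\le e^\lambda u^\delta v^\delta\le\min(v^\delta,e^\lambda v^{2\delta})$. So the first term of (9) bounds $[w]_{\delta/2}^2$ and $e^{-\lambda}[w]_\delta^2$.

For the integral in $\|w\|_X^2$, polar coordinates give

$$(Nw)^2\lesssim\|\partial_u\psi\|^2+\|\partial_v\psi\|^2+\|\Omega\Gamma w\|^2+\|\psi/r\|^2\le\frac{P+Q}u+\|\psi/r\|^2 .$$

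Since $\lambda uv^{\delta-1}\le\lambda u^\delta\le1$, it follows that

$$\lambda\int_Tv^{\delta-2}(Nw)^2\,d\mu\lesssim\int_Tm\big(B+\|\psi/r\|^2\big)\,du\,dv\lesssim\int_TmB\,du\,dv .$$

The last step uses (6) and $\|\partial_v\psi\|^2\le B$. This proves (8) for smooth $G$.

Such $G$ are dense in $Y$. Indeed, $\theta_\eta$ is constant on spheres, and $Z\theta_\eta$ is uniformly bounded and supported in $\{uv\le\eta\}$. Thus $\theta_\eta G\to G$ in $Y$ for every $G\in Y$. On functions that vanish for $uv$ below a fixed positive number, (5) shows that the $Y$ norm is equivalent to $\sum_{l\le2}\|\Omega^l\cdot\|_{H^1(D)}$. To approximate such a function, extend it by zero across the cone and dilate it slightly, so that it is defined near $\overline D$. Then mollify with a kernel radial in $x$ and cut off outside $\overline D$. Dilation and mollification commute with $\Omega$, so the approximations converge in $Y$.

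For general $G$, take smooth $G_n\to G$. By (8), the solutions $w_n$ are Cauchy for $\|\cdot\|_X$ and $[\cdot]_\delta$. They therefore converge in $H^2_{\rm loc}(D)$, in the flux norm on every null cone, and, by Lemma 1, locally uniformly on $\overline D\setminus\{0\}$. Their limit defines $KG$ and has all the stated properties. $\square$

### Extending the data

**Lemma 4.** *The function $\phi_*=\chi(u/v)\varphi_0(v,\omega)$ belongs to $X$, and*

$$\|\phi_*\|_X+[\phi_*]_\delta+\|\Box\phi_*\|_Y\lesssim M_0 .$$

*Proof.* Let $h(v)^2$ be the sum of $\int_{\mathbb S^2}|(v\partial_v)^{n_1}\Omega^{n_2}\varphi_0|^2d\omega$ over the indices in (2), so that $\int_0^1v^{1-2\delta}h^2\,dv\le M_0^2$. Let $h_1(v)^2$ be the same sum over $n_1\le1$, $n_1+n_2\le4$. The one-dimensional Sobolev inequality in the variable $\log v$ gives $v^{1-\delta}h_1\lesssim M_0$. With (4), it also shows that $\varphi_0$ is continuous for $v>0$.

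On the support of $\phi_*$ we have $v/2\le r\le v$. There each of the fields $Z$ and $v\partial_\mu$ is a combination of $v\partial_u$, $v\partial_v$ and $\Omega$, with coefficients smooth in $(u/v,\omega)$. These three fields preserve that class of coefficients, and $v\partial_u$ annihilates functions of $(v,\omega)$. Moreover

$$\Box=-\partial_u\partial_v+r^{-1}(\partial_v-\partial_u)+r^{-2}\Delta_\omega$$

contains no $\partial_v^2$. So $v^2\Box\phi_*$ is a combination of $\varphi_0$, $v\partial_v\varphi_0$ and $\Delta_\omega\varphi_0$ with such coefficients. Applying $\Gamma$ costs one more derivative, and the norm $\|\cdot\|$ costs two angular ones. Counting derivatives, with $P,Q$ formed from $\phi_*$, we find

$$v^2\|\Gamma\Box\phi_*\|+N\phi_*\lesssim h,\qquad P\lesssim vh^2,\qquad Q\lesssim vh_1^2 .$$

Hence $\mathcal E(U,V)\lesssim\int_0^Vvh^2\,dv+V^2h_1(V)^2\lesssim M_0^2V^{2\delta}$, which gives $[\phi_*]_{\delta/2}\le[\phi_*]_\delta\lesssim M_0$. Finally, $\lambda\le u^{-\delta}$ and $d\mu\le(uv)^{1-\delta}du\,dv$, so

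$$\|\Box\phi_*\|_Y^2+\lambda\int_Tv^{\delta-2}(N\phi_*)^2\,d\mu\lesssim\int_Tu^{-\delta}v^{\delta-2}h^2\,d\mu\le\int_0^1\!\int_0^v\frac{u^{1-2\delta}}v\,h^2\,du\,dv\lesssim M_0^2 .\qquad\square$$

## 4. Existence

We look for $\phi=\phi_*+KG$ with $G\in Y$. Such a $\phi$ has the required data, and it solves (1) if $G$ is a fixed point of

$$\Phi(G)=F(\phi_*+KG)-\Box\phi_* .$$

By Lemma 4 we can take $R=C(1+M_0)$, with $C=C(\delta)\ge1$, such that $\|\Box\phi_*\|_Y\le R/2$. On the ball $\|G\|_Y\le R$, Lemmas 3 and 4 give $\|\phi_*+KG\|_X\lesssim R$. By Lemma 2 and multilinearity, for $G,G'$ in this ball,

$$\|\Phi(G)\|_Y\le\frac R2+C'\lambda^{-1/2}R^3,\qquad\|\Phi(G)-\Phi(G')\|_Y\le C'\lambda^{-1/2}R^2\,\|G-G'\|_Y,$$

where $C'\ge1$ does not depend on $\lambda$ or $M_0$. Choose $\lambda=(2C'R^2)^2$, which fixes $\varepsilon$. Then $\Phi$ is a contraction of the ball into itself, so it has a fixed point $G$.

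The resulting solution satisfies

$$[\phi]_\delta\le[\phi_*]_\delta+[KG]_\delta\lesssim e^{\lambda/2}R .$$

This is (3). Lemma 1 with $\gamma=\delta$, together with (4), gives $|\phi|\le M_0'v^{\delta-1}$. Part (a) is proved.

## 5. Uniqueness

By Lemma 1, a solution satisfying (3) is $O(v^{\delta-1})$; see also Remark 1 below. So let $\phi,\phi'$ be any two solutions that are $O(v^{\delta-1})$. Constants may now depend on them. The difference $w=\phi-\phi'$ vanishes on the cone, and in $D$ it satisfies

$$\Box w=\partial_\mu(b^\mu w)+cw,\qquad b^\mu=\tfrac12C_1^\mu(\phi+\phi'),\quad c=C_0(\phi^2+\phi\phi'+\phi'^2).\tag{10}$$

Since $t/2\le v\le t$ in $D$, we have $|b|+r|c|\lesssim t^{\delta-1}$. Extend $w,b,c$ by zero outside $D$. Then $w$, $bw$ and $cw$ are integrable on $\mathbb R^{1+3}$.

We claim that (10) holds across the cone, that is, throughout $\mathcal O=\{u<\varepsilon,\ v<1\}$. In $\mathcal O$ we have

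$$\Box(\theta_\eta w)-\partial_\mu(b^\mu\theta_\eta w)-c\,\theta_\eta w=2\partial^\mu(w\,\partial_\mu\theta_\eta)-w\,\Box\theta_\eta-w\,b^\mu\partial_\mu\theta_\eta .$$

For a function $g$ of one variable, $\Box\big(g(uv)\big)=-2g'-uv\,g''$. Also $|\partial(uv)|\lesssim v$ in $D$. So in $D$ the functions $\partial\theta_\eta$, $\Box\theta_\eta$ and $b^\mu\partial_\mu\theta_\eta$ are $O(1/\eta)$ and are supported in $\{uv\le\eta\}$. Moreover

$$\frac1\eta\int_{D\cap\{uv\le\eta\}}|w|\,dt\,dx\lesssim\int_0^1v\sup_{u\le\eta/v,\ \omega}|w|\,dv\longrightarrow0\qquad(\eta\to0)$$

by dominated convergence. Letting $\eta\to0$ proves the claim.

Let $E$ be the retarded solution operator on $\mathbb R^{1+3}$,

$$Eg(t)=-\int_0^t\frac{\sin((t-s)|\nabla|)}{|\nabla|}\,g(s)\,ds .$$

The set $\mathcal O$ contains the causal past of each of its points, so $w=\partial_\mu E(b^\mu w)+E(cw)$ in $\mathcal O$. Put $y(t)=\|w(t)\|_{L^2(\mathbb R^3)}$. This function is bounded, as $y(t)\lesssim t^{\delta+1/2}$. Plancherel's theorem and the dual Hardy inequality $\||\nabla|^{-1}g\|_{L^2}\le2\|rg\|_{L^2}$ give, for almost every $t$,

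$$y(t)\lesssim\int_0^t\big(\|(bw)(s)\|_{L^2}+\|(rcw)(s)\|_{L^2}\big)\,ds\lesssim\int_0^ts^{\delta-1}y(s)\,ds .$$

Since $s^{\delta-1}$ is integrable at $0$, Gronwall's inequality gives $y=0$. This proves (b) and completes the proof of the theorem. $\square$

**Remark 1.** We have read (3) as a statement about weak derivatives of a function in $H^2_{\rm loc}(D)$. If one reads it only off the axis, it still implies the pointwise bound for a solution $\phi$, so (b) is unaffected. To see this, run the proof of Lemma 1 with $(\phi,v\partial_v\phi)$ in place of $\Gamma\phi$. The limit of $r\partial_v\phi$ on the axis is zero, since otherwise $\phi$ would be unbounded there.

**Remark 2.** The proof of (a) uses $F$ only through Lemma 2. It therefore applies verbatim to systems whose nonlinearities are constant linear combinations of $\phi^a\partial_\mu\phi^b$ and $\phi^a\phi^b\phi^c$. This includes the wave system for Maxwell–Klein–Gordon in Lorenz gauge, to which [3] applies the theorem. Section 5 uses the divergence form of the quadratic term in (1).

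## References

1. A. Bielecki, *Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires*, Bull. Acad. Polon. Sci. Cl. III 4 (1956), 261–264.
2. F. Cagnac, *Problème de Cauchy sur un conoïde caractéristique pour des équations quasi-linéaires*, Ann. Mat. Pura Appl. 129 (1981), 13–41.
3. W. Dai and S. Yang, *Characteristic initial value problem for nonlinear wave equation with singular initial data*, arXiv:2401.17662.
4. F. G. Friedlander, *The Wave Equation on a Curved Space-Time*, Cambridge University Press, 1975.
5. V. Georgiev, H. Lindblad and C. D. Sogge, *Weighted Strichartz estimates and global existence for semilinear wave equations*, Amer. J. Math. 119 (1997), 1291–1319; arXiv:math/9912206.
6. I. Kadar and L. Kehrberger, *A note on exterior stability of isolated singularity formation for nonlinear wave equations*, arXiv:2602.03963.
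7. S. Klainerman, *Uniform decay estimates and the Lorentz invariance of the classical wave equation*, Comm. Pure Appl. Math. 38 (1985), 321–332.
8. C. S. Morawetz, *The decay of solutions of the exterior initial-boundary value problem for the wave equation*, Comm. Pure Appl. Math. 14 (1961), 561–568.
9. A. D. Rendall, *Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations*, Proc. Roy. Soc. London Ser. A 427 (1990), 221–239.
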